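\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sC}{\mathscr{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[A Plancherel theorem for the Sutherland--Morse model]{The Plancherel theorem for the hyperbolic Sutherland model with external Morse potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


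\begin{abstract}
We obtain the complete spectral resolution of the hyperbolic Sutherland model with external Morse potential, for any number of particles, any coupling $\kappa>0$ and any real Morse parameter. The joint eigenfunctions are represented as Laplace transforms of $BC_n$ hypergeometric functions. The Plancherel measure, which has continuous, mixed and discrete components, is computed explicitly. As a consequence, we determine exactly which multivariable Bessel polynomials are square integrable, and prove that they account for all bound states.
\end{abstract}

\maketitle

\section{Introduction}
The multivariable Bessel polynomials $Y_\lambda$ of Halln\"as \cite{Hal} are symmetric polynomial eigenfunctions, labelled by partitions $\lambda=(\lambda_1,\ldots,\lambda_n)$, of
\begin{equation*}
D^B=\sum_{i=1}^n x_i^2\frac{\partial^2}{\partial x_i^2}+\sum_{i=1}^n(ax_i+2)\frac{\partial}{\partial x_i}+2\kappa\sum_{i\neq j}\frac{x_i^2}{x_i-x_j}\frac{\partial}{\partial x_i}.
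\end{equation*}
We take $a\in\R$ and $\kappa>0$, and use throughout the notation
\begin{equation*}
g=\frac{a-1}{2},\qquad \rho_i=g+\kappa(n-i),\qquad y_i=\frac{2}{x_i}=e^{-z_i}.
\end{equation*}
In the chamber $z_1>\cdots>z_n$, conjugation by
\begin{equation*}
\Psi=\prod_{i=1}^n y_i^{-\rho_1}e^{-y_i/2}\prod_{i<j}(y_j-y_i)^\kappa
\end{equation*}
gives the Hamiltonian $H=-\Psi(D^B+\sum_i\rho_i^2)\Psi^{-1}$ of the hyperbolic Sutherland model with external Morse potential:
\begin{equation*}
H=\sum_{i=1}^n\left(-\frac{\partial^2}{\partial z_i^2}+\frac{e^{-2z_i}}{4}+\frac{a-2}{2}e^{-z_i}\right)+\sum_{i<j}\frac{\kappa(\kappa-1)}{2\sinh^2\frac12(z_i-z_j)}.
\end{equation*}

Bound states of $H$ were first studied by Inozemtsev and Meshcheryakov \cite{IM}. The main Hilbert space result of \cite{Hal}, Theorem 7.1, states that the polynomials $Y_\lambda$ with
\begin{equation}\label{oldCond}
a<-2(|\lambda|+\kappa(n-1))+1
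\end{equation}
are square integrable and mutually orthogonal. Their norms are also computed there. This gives finitely many vectors in an infinite-dimensional space, and says nothing about their orthogonal complement.

In the present paper we decompose the whole Hilbert space. We construct joint eigenfunctions $\cY_\xi$, $\xi\in\C^n$, of $D^B$ and its commuting integrals, and prove in Theorem \ref{mainThm} that they form the kernel of a unitary transform onto a space $L^2(\Sigma,\nu)$ with an explicit measure $\nu$. The spectrum $\Sigma$ consists of the points
\begin{equation*}
(\eta_1,\ldots,\eta_r,\ii u_1,\ldots,\ii u_{n-r}),\qquad \eta_j=g+\kappa(j-1)+m_j<0,
\end{equation*}
where $0\leq r\leq n$, the $m_j$ are integers with $0\leq m_1\leq\cdots\leq m_r$, and $u_1>\cdots>u_{n-r}>0$. Such a point describes $r$ bound and $n-r$ scattering particles. It follows that $H$ has no singular continuous spectrum, and that its bound states are spanned by the functions $\Psi Y_\lambda$ with
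\begin{equation}\label{newCond}
a<-2(\lambda_1+\kappa(n-1))+1.
\end{equation}
The passage from \eqref{oldCond} to the sharp condition \eqref{newCond} is the easy part of this statement. Its substance is that there are no other eigenfunctions, including ones embedded in the continuum.

The closest earlier work is that of van Diejen and Emsiz \cite{vDE}. Following Oshima and Shimeno \cite{OS}, they constructed solutions of the eigenvalue equation for $H$ at arbitrary spectral values, and established their asymptotics, dual difference equations and analyticity. We show that their wave functions are proportional to $\Psi\cY_\xi$. Our theorem thus supplies their orthogonality and completeness, which to the best of our knowledge have not been proved before. For $n=1$ it is the classical inversion formula for the index Whittaker transform. The $BC_n$ model, of which $H$ is a confluent limit, has a Plancherel theorem due to Opdam \cite{Opd} and, in the presence of bound states, to Honda, Oda and Shimeno \cite{HOS}. We also mention that \cite{Hal2} gives a different orthogonality relation for the $Y_\lambda$, with a complex weight on the torus.

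Two ideas in the proof are borrowed. The first is to compute the transform of a single function from a Bernstein--Sato identity, and then to generate a dense subspace from this function. This was done for the $BC_n$ transform by Zhang \cite{Zha}, who extended a one-variable result of Koornwinder \cite{Koo}. The second is to obtain mixed measures by taking successive residues, as in Stokman \cite{Sto} and in \cite{HOS}.

The paper is organised as follows. Section 2 collects the known results that we need. The eigenfunctions are constructed in Section 3, and in Section 4 we compute the transform on a dense subspace. The Plancherel measure is introduced in Section 5, and the main theorem is proved in Section 6. In Section 7 we identify our eigenfunctions with those of \cite{vDE}, and Section 8 contains some remarks on the range of parameters.

\section{Preliminaries}
In this section we fix our notation and state the results from the literature that will be used.

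\subsection{Notation and two integrals}
We let $\N=\{0,1,\ldots\}$, and write $\Gamma(\alpha\pm\zeta)=\Gamma(\alpha+\zeta)\Gamma(\alpha-\zeta)$ and $\Delta(y)=\prod_{i<j}(y_i-y_j)$. The monic Jack polynomials with parameter $1/\kappa$ are denoted by $P_\mu$, and $p_1$ is the sum of the variables. We set
\begin{equation*}
\gamma_n=\prod_{j=1}^n\frac{\Gamma(j\kappa)}{\Gamma(\kappa)},\quad \Gamma_n(\alpha)=\prod_{j=0}^{n-1}\Gamma(\alpha+j\kappa),\quad v(\zeta)=\frac{\Gamma(\kappa\pm\zeta)}{\Gamma(\pm\zeta)},\quad M=\sum_{i=1}^n\frac{1}{y_i}.
\end{equation*}
Let $W$ be the group of signed permutations and $\sP=\C[\xi_1,\ldots,\xi_n]^W$. The subspace $\sP_d$ consists of the elements of degree at most $2d$.

Our Hilbert space $\sH$ consists of the symmetric functions in $L^2(\R_+^n,d\mu)$, where
\begin{equation*}
d\mu=\frac{1}{n!}\prod_{i=1}^n y_i^{-2\rho_1-1}e^{-y_i}\,|\Delta(y)|^{2\kappa}dy.
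\end{equation*}
The measure used in \cite{Hal} is $n!\,4^{\sum_i\rho_i}d\mu$. Multiplication by $\Psi$ maps $\sH$ unitarily onto $L^2(\{z_1>\cdots>z_n\},dz)$. We write $\sC\subset\sH$ for the smooth symmetric functions with compact support in $\R_+^n$. We will often use the standard fact that polynomials are dense in $L^2$ of a measure on $\R^n$ with a finite exponential moment.

Let $J={}_0F_0$ be the Dunkl--Bessel function of type $A_{n-1}$. It is symmetric in its two arguments, and $J(-y,t)=\int e^{-\langle u,t\rangle}d\sigma_y(u)$ for a probability measure $\sigma_y$ on the convex hull of $S_ny$ \cite{Ros}. In particular, $|J(-y,t)|\leq e^{-\epsilon p_1(t)}$ for $t\in\R_+^n$ and $\re y_i\geq\epsilon$. For $c>0$ we consider the Laplace transform
\begin{equation*}
\cB u(y)=\frac{\prod_i y_i^{c+\kappa(n-1)}}{n!\,\gamma_n\Gamma_n(c)}\int_{\R_+^n}J(-y,t)u(t)\prod_i t_i^{c-1}|\Delta(t)|^{2\kappa}dt.
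\end{equation*}
A formula conjectured by Macdonald, treated by Baker and Forrester \cite{BF} and proved in full by Brennecken and R\"osler \cite[Section 3]{BR}, states that
\begin{equation}\label{laplace}
\cB P_\mu(y)=\prod_{i=1}^n(c+\kappa(n-i))_{\mu_i}\,P_\mu(1/y),
\end{equation}
where $(\alpha)_m$ is the rising factorial. So for $y\in\R_+^n$, $\cB u(y)$ is the mean of $u$ under a probability measure. At $y=(1^n)$ this measure is the Laguerre ensemble. Its total mass before normalisation is $n!\,\gamma_n\Gamma_n(c)$, and its moments are polynomials in $c$.

We also need the following integral, valid for $\alpha_1,\alpha_2,\alpha_3>0$:
\begin{multline}\label{gustafson}
\int_{u_1>\cdots>u_n>0}\prod_{i}\frac{\prod_{l=1}^3\Gamma(\alpha_l\pm\ii u_i)}{\Gamma(\pm2\ii u_i)}\prod_{i<j}v(\ii u_i+\ii u_j)v(\ii u_i-\ii u_j)\frac{du}{(2\pi)^n}\\
=\gamma_n\Gamma_n(\alpha_1+\alpha_2)\Gamma_n(\alpha_1+\alpha_3)\Gamma_n(\alpha_2+\alpha_3).
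\end{multline}
It follows from Gustafson's four-parameter integral \cite{Gus} on dividing by $\Gamma(\alpha_4)^{2n}$ and letting $\alpha_4\to\infty$, by dominated convergence.

\subsection{Multivariable Bessel polynomials}
The polynomial $Y_\lambda$ is the eigenfunction of $D^B$ of the form $P_\lambda(x)+\sum_{\mu\subsetneq\lambda}u_{\lambda\mu}P_\mu(x)$. It exists and is unique if $\sum_i(\mu_i+\rho_i)^2\neq\sum_i(\lambda_i+\rho_i)^2$ for all $\mu\subsetneq\lambda$. This is the case if $g>0$, and also if $\lambda_1+\rho_1<0$, which is the condition \eqref{newCond}. We write $\tilde Y_\lambda$ for the multiple of $Y_\lambda$ with constant term one.

Suppose that $g>0$. By \cite[Section 5]{Hal}, there are commuting differential operators $D^B_1=D^B,D^B_2,\ldots,D^B_n$, and an isomorphism $p\mapsto D_p$ from $\sP$ onto the algebra they generate, such that
\begin{equation}\label{eigen}
D_p\tilde Y_\lambda=p(\lambda+\rho)\tilde Y_\lambda.
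\end{equation}
The polynomial corresponding to $D^B_d$ has top degree part $\sum_i\xi_i^{2d}$, and $D^B$ corresponds to $\sum_i(\xi_i^2-\rho_i^2)$. By \cite[Proposition 6.2]{Hal}, if $\lambda_1>\cdots>\lambda_n>0$ then
\begin{equation}\label{pieri}
M\tilde Y_\lambda=\sum_{i,\pm}V_{\pm i}(\lambda+\rho)\big(\tilde Y_{\lambda\pm e_i}-\tilde Y_\lambda\big),
\end{equation}
where $e_i$ is the $i$th unit vector and
\begin{equation*}
V_{\pm i}(\xi)=\frac{g\pm\xi_i}{\pm2\xi_i(1\pm2\xi_i)}\prod_{j\neq i}\frac{(\kappa\pm\xi_i)^2-\xi_j^2}{\xi_i^2-\xi_j^2}.
\end{equation*}

It will be convenient to rewrite the operators $D^B_d$ in terms of the Dunkl operators $T_i=\partial/\partial x_i+\kappa\sum_{j\neq i}(x_i-x_j)^{-1}(1-\sigma_{ij})$, where $\sigma_{ij}$ is a transposition. They are defined in \cite{Hal} by a recursion for operators $D^B_{m,\pm i}$ satisfying $D^B_{m,-i}=(-1)^mD^B_{m,i}$. On symmetric functions, the odd steps of this recursion apply $x_iT_i$, and the even steps apply $T_ix_i+a-2+y_i$. Hence
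\begin{equation}\label{dunklForm}
D^B_d=\sum_{i=1}^nL_i^d,\qquad L_i=(T_ix_i+a-2+y_i)x_iT_i=\omega^{-1}T_i\,\omega x_i^2\,T_i,
\end{equation}
with $\omega=\prod_ix_i^{a-2}e^{-2/x_i}$. These operators are polynomial in $g$, and so are their eigenvalues. As the generators are related to the power sums in a unitriangular way, each $D_p$ is polynomial in $g$ too. We use this to define $D_p$ for all $g$. Since $T_i$ is skew-symmetric with respect to $|\Delta(x)|^{2\kappa}dx$, we have
\begin{equation}\label{symm}
\int(D_pf)\phi\,d\mu=\int f\,D_p\phi\,d\mu
\end{equation}
for $f\in\sC$ and smooth symmetric $\phi$.

\subsection{The $BC_n$ hypergeometric function}
For the facts in this subsection see \cite{HS,Opd} and the summary in \cite[Sections 1 and 2]{HOS}. We fix $c>1/2$, and give the roots $e_i$, $2e_i$ and $e_i\pm e_j$ the multiplicities
\begin{equation*}
k_1=2c-1-2g,\qquad k_2=2g-c+\tfrac12,\qquad k_3=\kappa.
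\end{equation*}
Then $k_1+k_2=c-1/2$, and the Weyl vector is $\rho$. We use coordinates $s\in\R^n$ and put $t_i=\sinh^2(s_i/2)$. The Cherednik operators
\begin{equation*}
\mathbf T_u=\partial_u+\sum_{\alpha>0}k_\alpha\frac{\alpha(u)}{1-e^{-\alpha}}(1-\sigma_\alpha)-\langle\rho,u\rangle,\qquad u\in\R^n,
\end{equation*}
commute, and together with $W$ they represent the graded Hecke algebra. For $p\in\sP$ we let $D_p^{BC}$ be the restriction of $p(\mathbf T)$ to $W$-invariant functions. It is symmetric, in the same sense as in \eqref{symm}, with respect to
\begin{equation*}
dm=\prod_it_i^{c-1}(1+t_i)^{k_2-1/2}|\Delta(t)|^{2\kappa}dt.
\end{equation*}

The Heckman--Opdam function $F_\xi$ is the unique $W$-invariant analytic function on $\R^n$ with $F_\xi(0)=1$ and $D_p^{BC}F_\xi=p(\xi)F_\xi$ for all $p\in\sP$. It is $W$-invariant in $\xi$, and analytic in $(\xi,g,s)\in\C^n\times\C\times\R^n$. If $k_1,k_2>0$ then $F_{\lambda+\rho}$ is a Jacobi polynomial. It is a linear combination of the $P_\mu(t)$ with $\mu\subseteq\lambda$, in which $P_\lambda$ occurs.

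\subsection{Integration by parts}\label{partsSec}
We need the two symmetry relations for certain functions without compact support. In the variables $z$ and $s$, our operators are built from derivatives, reflections, multiplication by $y_i$, and divided differences $(1-e^{-\alpha})^{-1}(1-\sigma_\alpha)$. Where $|\alpha|\geq1$, the coefficient $(1-e^{-\alpha})^{-1}$ has bounded derivatives. Where $|\alpha|\leq2$, the divided difference is a smooth multiple of the mean of a first derivative over the segment from a point to its mirror image. The respective operations therefore preserve, with uniform bounds, the following classes:
\begin{enumerate}
\item[(a)] functions $\prod_iy_i^b\cdot\phi$, with $b$ fixed, such that each $z$-derivative of $\phi$ is $O((1+p_1(y))^N)$ for some $N$;
\item[(b)] functions each of whose $s$-derivatives is $O(e^{-\epsilon p_1(t)})$ for some $\epsilon>0$.
\end{enumerate}
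Multiplication by invariant cut-off functions $\chi(z/R)$ or $\chi(s/R)$ is bounded on these classes, uniformly in $R\geq1$. By dominated convergence, \eqref{symm} thus holds for symmetric $f$ in class (a), provided that $\phi$ and $D_p\phi$ are integrable against $\prod_iy_i^b(1+p_1(y))^Nd\mu$ for all $N$. In the same way, $D_p^{BC}$ can be moved between an invariant function in class (b) and a smooth invariant function $u$, provided that $u$ and $D_p^{BC}u$ grow at most polynomially in $t$.

\section{Eigenfunctions for arbitrary spectral values}
In this section we construct the eigenfunctions by applying $\cB$ to $F_\xi$. The multiplicities may be negative, so we begin with a crude estimate that allows for this. Its proof is modelled on that of \cite[Proposition 6.1]{Opd}.

\begin{lemma}\label{growthLemma}
For $(\xi,g)$ in a compact subset of $\C^n\times\C$, there are constants $C$ and $N\in\N$ such that $|F_\xi-1|\leq Cp_1(t)(1+p_1(t))^N$ on $\R^n$.
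\end{lemma}

\begin{proof}
For $|s|\leq1$ this holds because $F_\xi-1=O(|s|^2)$. Choose a basis $q_1=1,q_2,\ldots,q_{|W|}$ of $\C[\xi]$ over $\sP$, and let $\mathbf F$ be the vector with components $q_j(\mathbf T)F_\xi$. The eigenvalue equations, the Hecke relations and the invariance of $F_\xi$ show that $\mathbf T_u$ and $\sigma_\alpha$ act on $\mathbf F$ by matrices that are independent of $s$ and polynomial in $(\xi,g)$. We take $u=s$ and use the bound $|\alpha(s)/(1-e^{-\alpha(s)})|\leq1+|\alpha(s)|$. This gives $|\partial_r\mathbf F(rs)|\leq C|\mathbf F(rs)|$ for $r\geq1$ and every unit vector $s$ off the root hyperplanes. By Gronwall's inequality and continuity, $|F_\xi(s)|\leq Ce^{C|s|}$, and the statement follows.
\end{proof}

\begin{definition}
For $\xi\in\C^n$ we set $\cY_\xi=\cB F_\xi$.
\end{definition}

The function $\cY_\xi(y)$ is symmetric in $y$ and $W$-invariant in $\xi$. By the lemma it is holomorphic in $(\xi,g,y)$ for $\re y_i>0$. We will see in Section 4 that it does not depend on $c$.

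\begin{proposition}\label{eigenProp}
The functions $\cY_\xi$ have the following properties.
\begin{enumerate}
\item For $\xi$ in a compact set, $|\cY_\xi-1|\leq CM(1+M)^N$ on $\R_+^n$ for some $C$ and $N$.
\item $D_p\cY_\xi=p(\xi)\cY_\xi$ for all $p\in\sP$.
\item $\cY_\rho=1$, and $\cY_{\lambda+\rho}=\tilde Y_\lambda$ if $g>0$ or $\lambda_1+\rho_1<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{laplace}, $\cB(p_1(1+p_1)^N)$ is a polynomial in $1/y$ of degree $N+1$ without constant term. Since $\cB$ preserves positivity, (1) follows from Lemma \ref{growthLemma}.

Let $D^{BC}$ correspond to $\sum_i(\xi_i^2-\rho_i^2)$, and write it in the variables $t$. By \cite[Sections 2.1 and 2.3]{Hal}, $D^{BC}$ and $D^B$ have the same degree-preserving part, which is diagonal on the Jack polynomials. Their remaining parts send $P_\mu$ to
\begin{equation*}
\sum_ib_{\mu,i}\,(c+\kappa(n-i)+\mu_i-1)P_{\mu-e_i}\qquad\text{and}\qquad2\sum_ib_{\mu,i}P_{\mu-e_i},
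\end{equation*}
respectively, with the same constants $b_{\mu,i}$. As $1/y=x/2$, formula \eqref{laplace} gives $D^B\cB=\cB D^{BC}$ on symmetric polynomials.

There is an open interval of positive $g$ on which $k_1,k_2>0$. For such $g$, the function $\cB F_{\lambda+\rho}$ is an eigenfunction of $D^B$ in the span of the $P_\mu(x)$ with $\mu\subseteq\lambda$. Its eigenvalue is that of $Y_\lambda$, and its constant term is one. These properties persist for all $g$ by analyticity, which proves (3). Moreover, \eqref{eigen} now shows that
\begin{equation}\label{intertwine}
D_p\cB u=\cB D_p^{BC}u
\end{equation}
for all symmetric polynomials $u$. This holds first for $g$ in the interval, and then for all $g$, since both sides are polynomial in $g$.

Fix $y$ with distinct coordinates, and write $\cB u(y)=\int h_yu\,dm$. The kernel $h_y$ lies in class (b), by the integral representation of $J$. Its $y$-derivatives decay exponentially in $t$, by Cauchy's estimates. Hence $D_ph_y-D_p^{BC}h_y$, where $D_p$ acts on $y$, is symmetric and decays exponentially in $t$. By \eqref{intertwine} it is orthogonal to all symmetric polynomials, so it vanishes. Therefore
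\begin{equation*}
D_p\cY_\xi(y)=\int(D_p^{BC}h_y)F_\xi\,dm=\int h_y\,D_p^{BC}F_\xi\,dm=p(\xi)\cY_\xi(y),
\end{equation*}
and (2) follows by continuity in $y$.
\end{proof}

\section{The transform on a cyclic module}
In this section we compute $\int f\cY_\xi\,d\mu$ for $f$ in the space
\begin{equation*}
\sF_\beta=f_\beta\,\C[y_1,\ldots,y_n]^{S_n},\qquad f_\beta=\prod_{i=1}^ny_i^{\beta+\rho_1}.
\end{equation*}
We have $\sF_{\beta+1}\subset\sF_\beta$. Since $f_\beta^2d\mu$ is a Laguerre weight, $\sF_\beta$ is dense in $\sH$ for $\beta>0$, and
\begin{equation}\label{norms}
\|f_\beta\|^2=\gamma_n\Gamma_n(2\beta),\qquad\int f_\beta\,d\mu=\gamma_n\prod_{i=1}^n\Gamma(\beta-\rho_i),
\end{equation}
where the second formula requires $\beta>\rho_1$. We introduce
\begin{equation*}
G_\beta(\xi)=\gamma_n\prod_{i=1}^n\frac{\Gamma(\beta\pm\xi_i)}{\Gamma(\beta+\rho_i)},\qquad q_\beta(\xi)=\prod_{i=1}^n\frac{\beta^2-\xi_i^2}{\beta+\rho_i},
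\end{equation*}
so that $G_{\beta+1}=q_\beta G_\beta$.

\begin{proposition}\label{moduleProp}
There is a number $\beta_0>|g|+n\kappa$ such that the following statements hold for $\beta\geq\beta_0$.
\begin{enumerate}
\item The map $p\mapsto D_pf_\beta$ is a bijection from $\sP$ onto $\sF_\beta$.
\item $D_{q_\beta}f_\beta=f_{\beta+1}$.
\item If $K\subset\C^n$ is compact and $\beta$ is sufficiently large, depending on $K$, then
\begin{equation*}
\int(D_pf_\beta)\cY_\xi\,d\mu=p(\xi)G_\beta(\xi),\qquad p\in\sP,\ \xi\in K.
\end{equation*}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\tilde G_\beta(\xi)=\int f_\beta\cY_\xi\,d\mu$. By Proposition \ref{eigenProp} and Section \ref{partsSec},
\begin{equation}\label{preTransform}
\int(D_pf_\beta)\cY_\xi\,d\mu=p(\xi)\tilde G_\beta(\xi)
\end{equation}
for $\xi$ in a compact set and all sufficiently large $\beta$. We choose $\beta_0$ so that this applies in a neighbourhood of $\rho$. As $\tilde G_\beta(\rho)>0$, the map in (1) is injective.

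Both $x_iT_i$ and $T_ix_i$ preserve $f_\beta\C[y]$ and the degree in $y$. So by \eqref{dunklForm}, if $p\in\sP_d$ then $D_p$ preserves $\sF_\beta$ and is a sum of homogeneous terms of degrees $0,\ldots,d$ in $y$. Thus $p\mapsto f_\beta^{-1}D_pf_\beta$ maps $\sP_d$ into the symmetric polynomials of degree at most $d$. The two spaces have the same dimension, which proves (1). We note for later use that the matrix of this map is polynomial in $(\beta,g)$.

Let $D_p^0$ be the part of $D_p$ of degree zero. Taking top degree terms in \eqref{eigen} gives $D_p^0P_\lambda(x)=p(\lambda+\rho)P_\lambda(x)$. Since $\prod_ix_i^\tau P_\lambda=P_{\lambda+(\tau^n)}$ for $\tau\in\N$, it follows by polynomiality in $\tau$ that $\prod_ix_i^\tau P_\lambda$ has the eigenvalue $p(\lambda+(\tau^n)+\rho)$ for every $\tau\in\C$. Now $P_\mu(1/x)=\prod_ix_i^{-\mu_1}P_{(\mu_1-\mu_n,\ldots,\mu_1-\mu_1)}(x)$. Using the $W$-invariance of $p$ we obtain
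\begin{equation}\label{lowest}
D_p^0\big(f_\beta P_\mu(y)\big)=p\big((\beta+\mu_i+\kappa(n-i))_{i=1}^n\big)f_\beta P_\mu(y).
\end{equation}
By the above, $f_{\beta+1}=D_qf_\beta$ for some $q\in\sP_n$. Then (1) and commutativity give $D_q\sF_\beta\subset\sF_{\beta+1}$. If $\mu_n=0$ then $f_\beta P_\mu(y)\notin\sF_{\beta+1}$, so the eigenvalue of $D_q^0$ in \eqref{lowest} must be zero. Hence $q$ vanishes on the hyperplane $\xi_n=\beta$. By its $W$-invariance and its degree, $q$ is a multiple of $q_\beta$. Formulae \eqref{preTransform} and \eqref{norms} give $q(\rho)=\prod_i(\beta-\rho_i)=q_\beta(\rho)$, and (2) follows.

It remains to show that $\tilde G_\beta=G_\beta$ on $K$. By (2) and \eqref{preTransform}, the quotient $\tilde G_\beta(\xi)/G_\beta(\xi)$ has period one in $\beta$, for large $\beta$. It equals one at $\xi=\rho$, and $G_\beta(\xi)/G_\beta(\rho)\to1$ as $\beta\to\infty$. It is therefore enough to prove that $\tilde G_\beta(\xi)/\tilde G_\beta(\rho)\to1$.

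This ratio is the mean of $\cY_\xi$ in the Laguerre ensemble with parameter $\alpha=\beta-\rho_1$. In that ensemble $p_1(y)$ is gamma distributed with shape $n\alpha+\kappa n(n-1)$. From $M\leq p_1(y)^{n-1}/\prod_iy_i$ we find that the mean of $M^m$ is at most
\begin{equation*}
\frac{\Gamma_n(\alpha-m)}{\Gamma_n(\alpha)}\big(n(\alpha-m)+\kappa n(n-1)\big)_{m(n-1)}=O(\alpha^{-m}).
\end{equation*}
Proposition \ref{eigenProp}(1) now gives the required limit.
\end{proof}

By the density of polynomials, (3) determines $\cY_\xi$. In particular, $\cY_\xi$ is independent of $c$. For $\beta\geq\beta_0$ we define a linear bijection
\begin{equation*}
U:\sF_\beta\to G_\beta\sP,\qquad U(D_pf_\beta)=pG_\beta.
\end{equation*}
It satisfies $UD_p=pU$. By (2), it is compatible with the inclusion $\sF_{\beta+1}\subset\sF_\beta$.

We proceed to characterise the functional $\Lambda_\beta(p)=\langle D_pf_\beta,f_\beta\rangle$ on $\sP$. For this we use the shifts $S_{\pm i}\phi(\xi)=\phi(\xi\pm e_i)$ and the operator
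\begin{equation*}
\cL=\sum_{i,\pm}V_{\pm i}(\xi)(\beta\pm\xi_i)^2(S_{\pm i}-1).
\end{equation*}
It is the continuous dual Hahn degeneration of van Diejen's difference operator for the multivariable Wilson polynomials \cite{vD}.

\begin{lemma}\label{functionalLemma}
We have $\sP=\C+\cL\sP$. If $g>0$ and $\beta>0$, then $\Lambda_\beta$ vanishes on $\cL\sP$.
\end{lemma}

\begin{proof}
Let $p\in\sP$. The pole of $V_{\pm i}$ at $\pm2\xi_i=-1$ is cancelled by a zero of $(S_{\pm i}-1)p$. The other poles of $\cL p$ are simple and lie on reflecting hyperplanes, so they cancel by $W$-invariance. Hence $\cL p\in\sP$. Along generic rays, $V_{\pm i}(\beta\pm\xi_i)^2=\pm\xi_i/4+O(1)$. It follows that $\cL p-d\,p\in\sP_{d-1}$ for $p\in\sP_d$, and the first statement follows by induction on $d$.

Now let $g>0$, and suppose first that $\beta\geq\beta_0+1$. We have $M\sF_\beta\subset\sF_{\beta-1}$, and we claim that
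\begin{equation}\label{dual}
U(Mf)=\sum_{i,\pm}V_{\pm i}(S_{\pm i}-1)Uf,\qquad f\in\sF_\beta.
\end{equation}
Take $f=f_\beta\phi(y)$ with a fixed polynomial $\phi$. After division by $G_{\beta-1}$, both sides are rational in $(\beta,\xi)$. For each $\lambda$ with $\lambda_1>\cdots>\lambda_n>0$, they agree at $\xi=\lambda+\rho$ for all large $\beta$, by \eqref{pieri} and Propositions \ref{eigenProp}(3) and \ref{moduleProp}(3). These points $\xi$ are Zariski dense, which proves \eqref{dual}.

Put $b=2\beta-1$ and $Q=b^2M-[[M,D^B],D^B]$. This operator is symmetric, by Section \ref{partsSec}. By \eqref{dual}, $U$ transforms it into
\begin{equation*}
\sum_{i,\pm}V_{\pm i}\Big(\big(b^2-(1\pm2\xi_i)^2\big)S_{\pm i}-b^2\Big).
\end{equation*}
Since $S_{\pm i}G_\beta/G_\beta=(\beta\pm\xi_i)/(\beta-1\mp\xi_i)$, we have
\begin{equation*}
\big(b^2-(1\pm2\xi_i)^2\big)S_{\pm i}G_\beta=4(\beta\pm\xi_i)^2G_\beta.
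\end{equation*}
Hence $U([Q,D_p]f_\beta)=4G_\beta\cL p$, that is, $[Q,D_p]f_\beta=4D_{\cL p}f_\beta$. For real $p$, the symmetry of $Q$ and $D_p$ gives
\begin{equation*}
4\Lambda_\beta(\cL p)=\langle D_pf_\beta,Qf_\beta\rangle-\langle Qf_\beta,D_pf_\beta\rangle=0,
\end{equation*}
because all the functions are real. Finally, $\Lambda_\beta(\cL p)/\Lambda_\beta(1)$ is a polynomial in $\beta$, since the moments of the Laguerre ensemble are. It therefore vanishes for all $\beta>0$.
\end{proof}

\section{The Plancherel measure}
In this section we define the measure $\nu$ and show that it represents $\Lambda_\beta$. Put $\eta_0=g-\kappa$. By a \emph{chain} of length $r$, where $0\leq r\leq n$, we mean a sequence $\eta=(\eta_1,\ldots,\eta_r)$ of negative numbers such that
\begin{equation*}
d_j:=\eta_j-\eta_{j-1}-\kappa\in\N,\qquad j=1,\ldots,r.
\end{equation*}
There are finitely many chains, and for $g\geq0$ there is only the empty one. To a chain we associate
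\begin{align*}
h_\eta(\zeta)&=\prod_{j=1}^r(\eta_j^2-\zeta^2)\frac{\Gamma(\kappa-\eta_j\pm\zeta)}{\Gamma(1-\kappa-\eta_{j-1}\pm\zeta)},\qquad w_\eta(\zeta)=\frac{\Gamma(\kappa+\eta_r\pm\zeta)}{\Gamma(\pm2\zeta)}h_\eta(\zeta),\\
A_\eta&=\frac{1}{\gamma_n^2}\prod_{j=1}^r\frac{-2\eta_j}{d_j!\,\Gamma(1+d_j-2\eta_j)}\,h_{(\eta_1,\ldots,\eta_{j-1})}(\eta_j),
\end{align*}
and, with $k=n-r$,
\begin{equation*}
\Omega_\eta(\zeta_1,\ldots,\zeta_k)=A_\eta\prod_{i=1}^kw_\eta(\zeta_i)\prod_{i<j}v(\zeta_i+\zeta_j)v(\zeta_i-\zeta_j).
\end{equation*}

\begin{definition}
The set $\Sigma$ is the union, over all chains $\eta$, of the sets
\begin{equation*}
\Sigma_\eta=\{(\eta_1,\ldots,\eta_r,\ii u_1,\ldots,\ii u_k):u_1>\cdots>u_k>0\}.
\end{equation*}
The measure $\nu$ is given on $\Sigma_\eta$ by $(2\pi)^{-k}\Omega_\eta(\ii u)\,du$. For $r=n$ this is a point mass of size $A_\eta$.
\end{definition}

Every gamma function in $A_\eta$ has a positive argument, so $A_\eta>0$. On the imaginary axis the gamma functions in $w_\eta$ and $v$ occur in conjugate pairs. Thus $\nu$ has a positive density on each $\Sigma_\eta$. By Stirling's formula, if $\beta>0$ and $g>-\beta$, the density of $G_\beta^2d\nu$ is bounded by a polynomial times $e^{-\pi\sum_iu_i}$. Away from poles, the same bound holds for $G_\beta^2\Omega_\eta$ in tubes around the imaginary axes, locally uniformly in $g$. This justifies all shifts of contours below.

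\begin{lemma}\label{wallLemma}
For $\beta>0$ and $p\in\sP$, the integral $\int_\Sigma pG_\beta^2\,d\nu$ is a real analytic function of $g\in(-\beta,\infty)$.
\end{lemma}

\begin{proof}
We label chains by $(d_1,\ldots,d_r)$, so that each $\eta_j$ is an affine function of $g$ with slope one. The contribution of $\eta$ to the integral is
\begin{equation*}
I_\eta=\frac{1}{2^kk!}\int_{(\ii\R)^k}(pG_\beta^2)(\eta,\zeta)\,\Omega_\eta(\zeta)\frac{d\zeta}{(2\pi\ii)^k}.
\end{equation*}
Fix $g_0>-\beta$ and $0<\delta<\min(1,\kappa,\beta)/2$, and let $g$ be close to $g_0$. The chains for $g$ are then the chains for $g_0$, together with, if $g<g_0$, those sequences whose last entry is $\epsilon=g-g_0$. Each of the latter is of the form $\eta'=(\eta,\epsilon)$ for a unique chain $\eta$ for $g_0$.

Let $\eta$ be a chain for $g_0$. The constant $A_\eta$ is analytic near $g_0$. In the tube $|\re\zeta_i|\leq\delta$, the only possible poles of the integrand come from the factors $\Gamma(\kappa+\eta_r\pm\zeta_i)$. So $I_\eta$ is analytic near $g_0$, unless $k\geq1$ and $\kappa+\eta_r+d=\epsilon$ for some $d\in\N$. This is exactly the case in which a sequence $\eta'=(\eta,\epsilon)$ occurs. It suffices to show that $I_\eta+\mathbf 1_{\epsilon<0}I_{\eta'}$ is then analytic.

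We define $\Omega_{\eta'}$ and $I_{\eta'}$ by the same formulae for all small $\epsilon$. The function $\Omega_{\eta'}$ has no poles in the tube, so $I_{\eta'}$ is analytic near $g_0$. It vanishes at $\epsilon=0$, because of the factor $-2\epsilon$ in $A_{\eta'}$. As $\epsilon-\kappa-\eta_r$ is an integer, the reflection formula gives
\begin{equation*}
\Gamma(\kappa+\eta_r\pm\zeta)\Gamma(1-\kappa-\eta_r\pm\zeta)=\Gamma(\epsilon\pm\zeta)\Gamma(1-\epsilon\pm\zeta),
\end{equation*}
from which $w_{\eta'}(\zeta)=w_\eta(\zeta)v(\zeta+\epsilon)v(\zeta-\epsilon)$. For $\epsilon\neq0$, the poles of $w_\eta$ in the strip are at $\pm\epsilon$, and
\begin{equation*}
\Res_{\zeta=-\epsilon}w_\eta=\frac{(-1)^d}{d!}\frac{\Gamma(2\epsilon-d)}{\Gamma(\pm2\epsilon)}h_\eta(\epsilon)=\frac{-2\epsilon\,h_\eta(\epsilon)}{d!\,\Gamma(1+d-2\epsilon)}=\frac{A_{\eta'}}{A_\eta}.
\end{equation*}
Since $w_\eta$ is even, it follows that $\Res_{\zeta_1=\mp\epsilon}\Omega_\eta=\pm\Omega_{\eta'}$.

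Let $I_\eta^\delta$ be defined like $I_\eta$, but with the contour $(\delta+\ii\R)^k$. It is analytic near $g_0$. We move the contours back to the imaginary axis one at a time. Each of the $k$ variables crosses the pole at $|\epsilon|$, and the residue has no further poles in the tube. This gives
\begin{equation*}
I_\eta^\delta=I_\eta-\tfrac12\operatorname{sgn}(\epsilon)I_{\eta'}.
\end{equation*}
The formula also holds for $\epsilon=0$, when the double zero of $1/\Gamma(\pm2\zeta)$ removes the pole. Consequently $I_\eta+\mathbf 1_{\epsilon<0}I_{\eta'}=I_\eta^\delta+\frac12I_{\eta'}$, which is analytic.
\end{proof}

\begin{proposition}\label{momentProp}
If $\beta>0$ and $g>-\beta$, then
\begin{equation}\label{moments}
\langle D_pf_\beta,f_\beta\rangle=\int_\Sigma pG_\beta^2\,d\nu,\qquad p\in\sP.
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side is a polynomial in $g$, since $f_\beta^2d\mu$ does not depend on $g$. By Lemma \ref{wallLemma} we may therefore assume that $g>0$. Then only the empty chain occurs. For $p=1$ the identity follows from \eqref{norms} and from \eqref{gustafson} with the parameters $(g,\beta,\beta)$. By Lemma \ref{functionalLemma}, it remains to show that the right-hand side vanishes on $\cL\sP$.

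As a function of $\xi_i$, the density $G_\beta^2\Omega_\emptyset$ is proportional to $\theta(\xi_i)\theta(-\xi_i)$, where
\begin{equation*}
\theta(\zeta)=\frac{\Gamma(g+\zeta)\Gamma(\beta+\zeta)^2}{\Gamma(2\zeta)}\prod_{j\neq i}\frac{\Gamma(\kappa+\zeta\pm\xi_j)}{\Gamma(\zeta\pm\xi_j)}.
\end{equation*}
For imaginary $\xi_j$, this function is holomorphic in $\re\zeta\geq0$. Moreover, $V_{+i}(\beta+\xi_i)^2\theta(\xi_i)=\theta(\xi_i+1)$. The term of $\cL p$ labelled by $+i$ thus leads to the integrand
\begin{equation*}
\theta(1+\xi_i)\theta(-\xi_i)\big(p(\xi+e_i)-p(\xi)\big).
\end{equation*}
It is holomorphic for $-1\leq\re\xi_i\leq0$, and odd under $\xi_i\mapsto-1-\xi_i$. Moving the contour to $\re\xi_i=-1/2$ shows that its integral is zero. The term labelled by $-i$ reduces to this one under $\xi_i\mapsto-\xi_i$.
\end{proof}

\section{Completeness, orthogonality and norms}
We have now computed the transform on $\sF_\beta$ and identified the spectral measure of the cyclic vector $f_\beta$. Together, these results give our main theorem.

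\begin{theorem}\label{mainThm}
Let $n\geq1$, $\kappa>0$ and $a\in\R$. The transform
\begin{equation*}
\hat f(\xi)=\int_{\R_+^n}f\,\cY_\xi\,d\mu,\qquad f\in\sC,
\end{equation*}
extends to a unitary operator $U$ from $\sH$ onto $L^2(\Sigma,\nu)$. If $\phi\in L^2(\Sigma,\nu)$ has bounded support, then
\begin{equation}\label{inversion}
U^{-1}\phi=\int_\Sigma\phi(\xi)\cY_\xi\,d\nu(\xi).
\end{equation}
For every real $p\in\sP$, the operator $D_p$ is essentially self-adjoint on $\sC$, and $U$ transforms its closure into multiplication by $p$.
\end{theorem}

\begin{proof}
Fix $\beta\geq\beta_0$. On $\Sigma$ each $\xi_i^2$ is real, and $G_\beta$ is positive. For real $p,q\in\sP$, symmetry and \eqref{moments} give
\begin{equation*}
\langle D_pf_\beta,D_qf_\beta\rangle=\langle D_{pq}f_\beta,f_\beta\rangle=\int_\Sigma(pG_\beta)(qG_\beta)\,d\nu.
\end{equation*}
So the map $U$ of Section 4 is isometric on the dense subspace $\sF_\beta$.

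Next we show that $\sP$ is dense in $L^2((1+p^2)G_\beta^2d\nu)$ for each real $p\in\sP$. Put $\tau_i=(\beta^2-\xi_i^2)^{1/2}$. The map $\xi\mapsto W\tau$ is injective from $\Sigma$ to $\R^n/W$. The image of our measure, regarded as a $W$-invariant measure on $\R^n$, has a finite exponential moment. Hence the $W$-invariant polynomials in $\tau$ are dense among the invariant square integrable functions. These polynomials are precisely the elements of $\sP$.

It follows that $U$ extends to a unitary operator, and that $U\sF_\beta$ is a core for multiplication by $p$. Thus $D_p$ is essentially self-adjoint on $\sF_\beta$. The cut-offs of Section \ref{partsSec} show that the closure of the symmetric operator $D_p|_{\sC}$ extends $D_p|_{\sF_\beta}$. The two closures therefore coincide.

We now identify $Uf$ for $f\in\sC$. Let $K\subset\Sigma$ be bounded. By Proposition \ref{eigenProp}(1), there is an $N$ such that $(1+M)^{-N}\cY_\xi$ is bounded in $\sH$ for $\xi\in K$. Choose $\beta'\in\beta+\N$ so large that Proposition \ref{moduleProp}(3) applies on $K$ and $(1+M)^N\sF_{\beta'}\subset\sH$. By the density of polynomials, there are $\phi_m\in\sF_{\beta'}$ with $\|(1+M)^N(\phi_m-f)\|\to0$. Then $U\phi_m\to Uf$ in $L^2(\Sigma,\nu)$. On the other hand, $U\phi_m(\xi)=\int\phi_m\cY_\xi\,d\mu\to\hat f(\xi)$ uniformly on $K$. Hence $Uf=\hat f$ almost everywhere.

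Finally, $\cY_\xi$ is real for $\xi\in\Sigma$, since $\bar\xi\in W\xi$. Formula \eqref{inversion} follows by pairing with $f\in\sC$ and using Fubini's theorem.
\end{proof}

From now on, $H$ denotes the closure of the Hamiltonian on $\Psi\sC$. It is self-adjoint, and unitarily equivalent to multiplication by $-\sum_i\xi_i^2$ on $L^2(\Sigma,\nu)$.

\begin{corollary}\label{boundCor}
Let $\kappa>0$ and $a\in\R$.
\begin{enumerate}
\item A multivariable Bessel polynomial $Y_\lambda$ lies in $\sH$ if and only if \eqref{newCond} holds. These polynomials are mutually orthogonal, and
\begin{equation*}
\|\tilde Y_\lambda\|^2=A_\eta^{-1},\qquad\eta=(\lambda_n+\rho_n,\ldots,\lambda_1+\rho_1).
\end{equation*}
\item Every eigenfunction of $H$ is a linear combination of the corresponding functions $\Psi Y_\lambda$, whose eigenvalues are $-\sum_i(\lambda_i+\rho_i)^2$.
\item On the orthogonal complement of these functions, $H$ is purely absolutely continuous, with spectrum $[E_*,\infty)$, where
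\begin{equation*}
E_*=-\sum_{j=0}^{n-2}\min(g+j\kappa,0)^2.
\end{equation*}
\end{enumerate}
\end{corollary}

\begin{proof}
The atoms of $\nu$ are the chains of length $n$. They are the sequences $\eta$ in (1) with $\lambda_1+\rho_1<0$. By \eqref{inversion} and Proposition \ref{eigenProp}(3), $U^{-1}$ maps the indicator function of such an atom to $A_\eta\tilde Y_\lambda$. This gives square integrability, orthogonality and the norms. Conversely, $Y_\lambda$ has degree $\lambda_1$ in $x_1$, and the weight behaves like $x_1^{2\rho_1-1}dx_1$ as $x_1\to\infty$. So $Y_\lambda\notin\sH$ if $\lambda_1+\rho_1\geq0$.

On a component $\Sigma_\eta$ with $r<n$, the operator $H$ is multiplication by $\sum_iu_i^2-\sum_j\eta_j^2$, and $\nu$ has a positive density. The spectrum there is purely absolutely continuous and equals $[-\sum_j\eta_j^2,\infty)$. The lowest threshold comes from the longest chain with $r\leq n-1$ and all $d_j=0$. This proves (2) and (3).
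\end{proof}

Suppose that $\rho_1<0$, and let $m$ be the largest integer with $m+\rho_1<0$. There are then exactly $\binom{m+n}{n}$ independent bound states, whereas \eqref{oldCond} covers those with $|\lambda|\leq m$. For $n\geq2$ and sufficiently negative $a$, some eigenvalues are embedded in $[E_*,\infty)$. Indeed, the eigenvalue for $\lambda=(m^n)$ stays bounded as $a\to-\infty$, while $E_*\to-\infty$.

\section{A limit transition and the wave functions}
In this section we relate $\cY_\xi$ to the wave functions of van Diejen and Emsiz. For generic $\xi$, let
\begin{equation*}
\phi_\xi(z)=\sum_{l}a_l(\xi)e^{\langle\xi-l,z\rangle},\qquad a_0=1,
\end{equation*}
be the Harish-Chandra series solving $H\phi_\xi=-\langle\xi,\xi\rangle\phi_\xi$ in the chamber. The sum is over all $l\in\mathbb Z^n$ whose partial sums are non-negative. Put
\begin{equation*}
\Phi_\xi=\sum_{w\in W}C(w\xi)\phi_{w\xi},\qquad C(\xi)=\prod_i\frac{\Gamma(2\xi_i)}{\Gamma(g+\xi_i)}\prod_{i<j}\frac{\Gamma(\xi_i\pm\xi_j)}{\Gamma(\kappa+\xi_i\pm\xi_j)}.
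\end{equation*}
This is the function $\Phi^{\mathrm{cs}}_\xi$ of \cite{vDE}, with $g_S=g-1/2$ and $g_M=\kappa$. It is proved there that it extends to an entire function of $(\xi,g)$.

\begin{proposition}
In the chamber, $\Psi\cY_\xi=\gamma_n\Phi_\xi$ for all $\xi\in\C^n$.
\end{proposition}

\begin{proof}
By analyticity, we may assume that $g>1/2$ and that $\xi$ is generic, with $\re\xi$ in the convex hull of $W\rho$. We will let $c\to\infty$ in $\cY_\xi=\cB F_\xi$.

First we show that $|F_\xi|\leq1$ for large $c$; compare \cite{NP}. Euler's transformation \cite[Section 1]{HOS} expresses $F_\xi$ as $\prod_i(1+t_i)^{1/2-k_2}$ times the hypergeometric function with multiplicities $(2g-1,1-k_2,\kappa)$. These are positive for large $c$. Schapira's inequality \cite{Sch} for positive multiplicities therefore gives $|F_\xi|\leq F_{\re\xi}$ for all $\xi$. As $F_{w\rho}=1$, the bound follows from the three lines theorem.

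Next we recall the confluence used in \cite{vDE}. Put $\Psi^{BC}=e^{\langle\rho,s\rangle}\prod_{\alpha>0}(1-e^{-\alpha})^{k_\alpha}$. The Harish-Chandra expansion of $F_\xi$ \cite{HS} reads
\begin{equation*}
\Psi^{BC}F_\xi=\gamma_n\sum_{w\in W}C(w\xi)\prod_i\frac{4^{\rho_i}\,\Gamma(c-g+\rho_i)}{4^{(w\xi)_i}\,\Gamma(c-g+(w\xi)_i)}\,\phi^{BC}_{w\xi}(s),
\end{equation*}
where $\phi^{BC}_\xi$ is the corresponding series for the $BC_n$ Schr\"odinger operator. Set $s_i=z_i+\log4c$. Locally uniformly in the chamber, as $c\to\infty$,
\begin{equation*}
t/c\to1/y,\qquad(4c)^{-\sum_i\rho_i}\Psi^{BC}\to\Psi,\qquad(4c)^{-\sum_i\xi_i}\phi^{BC}_\xi(s)\to\phi_\xi(z).
\end{equation*}
For the last limit, write the $BC_n$ potential as $\sum_{l\neq0}b_le^{-\langle l,z\rangle}$. The coefficients of the rescaled series satisfy $\langle l-2\xi,l\rangle a_l=\sum_{l'}b_{l'}a_{l-l'}$. The $b_l$ converge to the coefficients of the potential in $H$, and $\sum_l|b_l|e^{-\langle l,z\rangle}$ stays bounded for each $z$ in the chamber. Since $|\langle l-2\xi,l\rangle|\to\infty$, induction shows that $|a_l|e^{-\langle l,z\rangle}$ is bounded uniformly in $l$ and in large $c$. Applying this at a nearby point $z$ gives dominated convergence.

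By Stirling's formula, we conclude that $F_\xi$, as a function of $t/c$, converges to $\gamma_n\Phi_\xi/\Psi$ locally uniformly. Finally, by \eqref{laplace}, the mean of any symmetric polynomial in $t/c$ under the probability measure defining $\cB u(y)$ tends to its value at $1/y$. So $t/c$ converges in probability to $1/y$, up to permutations. Since $|F_\xi|\leq1$, the statement follows.
\end{proof}

Theorem \ref{mainThm} thus says that the wave functions $\Phi_\xi$, $\xi\in\Sigma$, form a complete orthogonal system with Plancherel measure $\gamma_n^2\nu$. On the component where no particle is bound, this measure is $(2\pi)^{-n}|C(\ii u)|^{-2}du$.

\section{Concluding remarks}
We have assumed that $\kappa>0$. For $\kappa=0$ the Hamiltonian is a sum of $n$ one-particle Morse Hamiltonians, and its spectral resolution is a symmetric tensor power of the case $n=1$. The whole range $\kappa\geq0$ considered in \cite{Hal} is therefore covered, for every real $a$. For $0<\kappa<1$, the parameters $\kappa$ and $1-\kappa$ give the same potential. Theorem \ref{mainThm} applies to both, and the corresponding self-adjoint operators are distinguished by the behaviour of $\Psi$ at the walls of the chamber.

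The measure $d\mu$ remains locally finite for $-1/n<\kappa<0$. In that range the poles of $v$ cross the contours as well, and we expect additional components describing bound clusters away from the Morse well. We have not treated this case.

\end{document}
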